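# The three-loop mass of supersymmetric solitons in an arbitrary target space

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the mass of BPS solitons in 1+1-dimensional $N=(1,1)$ sigma models through three loops, for any number of fields, any target metric and any superpotential with massive vacua. In this generality only the one-loop term was known. Differentiating with respect to the overall scale of the superpotential reduces the mass, to all orders, to vacuum supergraphs. The two-loop term is a covariant combination of logarithms and dilogarithms. The three-loop term is reduced to finite algebra and convergent integrals, and for a family of solitons on the sphere we evaluate it in trilogarithms. The anomaly in the central charge is identified with the generator of the renormalization group, so on a curved target it is not one-loop exact. We check the curvature terms against $N=2$ non-renormalization theorems, and the normalization against the exact sine-Gordon mass formula.

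## 1 Introduction

The one-loop correction to the mass of the simplest supersymmetric soliton is $-m/2\pi$. Nastase, Stephanov, van Nieuwenhuizen and Rebhan [1] obtained this value by imposing topological boundary conditions, differentiating the mode sums with respect to $m$, and requiring the result to vanish at $m=0$. Graham and Jaffe [2] confirmed it with phase shifts. Shifman, Vainshtein and Voloshin [3] then showed that the BPS bound is saturated to all orders, because the central charge density has an anomaly, $W\to W+W''/4\pi$. They also computed the two-loop mass in the supersymmetric sine-Gordon model.

Less is known when there are several fields or the target is curved. Losev, Shifman and Vainshtein [4] determined which solitons remain BPS and wrote the anomaly as $\nabla^2W/4\pi$. The mass has been evaluated to one loop [3,4,5]. The results beyond that order known to us rely on $N=2$ supersymmetry [6] or on integrability [7,8].

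There are two obstacles. The first is that graphs in a soliton background are hard: even for the bosonic $\phi^4$ kink, the two-loop mass is known only numerically [9]. The second is that a sigma model is not superrenormalizable, so a one-loop anomaly cannot be assumed to be the whole anomaly.

We avoid both obstacles by extending the differentiation of [1] to all orders. The mass becomes
$$
M={\cal F}_+-{\cal F}_- , \tag{1}
$$
where ${\cal F}_\pm$ are sums of vacuum supergraphs at the two ends of the soliton. The quantity ${\cal F}$ is the value of an effective superpotential. Such superpotentials were used for the kink at one loop in [3,10], and to study phases of three-dimensional theories in [11]. Our main result is ${\cal F}$ through three loops for an arbitrary geometry and mass matrix, eq. (28).

In section 2 we derive (1), and in section 3 we obtain the anomaly from it. Section 4 contains the two- and three-loop calculation. In section 5 we test the result in the $N=2$ and sine-Gordon cases. In section 6 we work out the solitons on the sphere.

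## 2 Reducing the soliton mass to vacuum graphs by a change of scale

We work in Euclidean superspace $z=(x_1,x_2,\theta,\bar\theta)$, with
$$
D^2=\partial_1-i\partial_2,\quad \bar D^2=\partial_1+i\partial_2,\quad \{D,\bar D\}=0,\quad {\cal D}\equiv iD\bar D,\quad {\cal D}^2=\partial_\mu\partial_\mu .
$$
The Berezin integral of $X$ is ${\cal D}X|$, where the bar sets $\theta=\bar\theta=0$. The action is
$$
S=\int d^2z\,{\cal L},\qquad {\cal L}=\frac i2\,g_{ij}(\Phi)D\Phi^i\bar D\Phi^j+W(\Phi). \tag{2}
$$
The scalar potential is $\frac12|\nabla W|^2$. For bosonic superfields,
$$
{\cal D}(XY)=({\cal D}X)Y+X{\cal D}Y+i(DX\bar DY+DY\bar DX). \tag{3}
$$

The vacua are critical points of $W$. We assume that the eigenvalues $m_a$ of the Hessian are nonzero there; they may have either sign. A classical soliton solves $\partial_2\phi^i=g^{ij}\partial_jW$ and runs from a vacuum "$-$" to a vacuum "$+$".

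We use two standard inputs.

* *BPS saturation.* If the Morse indices of the vacua differ by one and the flow line is transverse, the soliton is a one-state multiplet. It is then annihilated at rest by one supercharge $Q$, to all orders [3,4]. The same holds for the short multiplets of $N=2$ models. We consider only solitons annihilated by $Q$.
* *A supersymmetric regulator.* We use dimensional reduction to $d=2-2\epsilon$, as in [12], so that $\delta^d(0)=0$.

The supercharge $Q$ acts on components as $D+\bar D$. Since $(D+\bar D)(D-\bar D)=2i({\cal D}-\partial_2)$, every scalar superfield $O$ satisfies
$$
{\cal D}O|=\partial_2\,O|+\{Q,\chi\},\qquad \chi=\frac1{2i}(D-\bar D)O| . \tag{4}
$$

Now change the bare superpotential by $\delta W$. To first order the Hamiltonian changes by $\int dx_2\,{\cal D}\,\delta W|$. The change of the mass is the expectation value of this operator in a wide wave packet of the soliton, as in form-factor perturbation theory [13]. There is no vacuum contribution to subtract, because supersymmetry is unbroken in both vacua.

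The anticommutator in (4) drops out as the momentum spread of the packet goes to zero. Indeed, $Q$ annihilates the state in this limit, and the matrix elements of $\chi$ have no pole at zero momentum transfer because a fermionic operator has no vacuum value. The total derivative leaves
$$
\delta M=\langle\delta W\rangle_+-\langle\delta W\rangle_- . \tag{5}
$$

To integrate (5), expand $\Phi=\bar\xi+\eta$ around one vacuum, with free Lagrangian $\frac12\sum_a\eta^a(m_a-{\cal D})\eta^a$. Let $\Delta_a(x)$ be the scalar propagator of mass $|m_a|$. Define
$$
{\cal F}=W(\bar\xi)+\sum_a f(m_a)+\text{connected vacuum supergraphs},\qquad f(m)=\frac{m\,\Delta(0)}{2(d-1)} . \tag{6}
$$
A graph with $v$ vertices has weight $(-1)^{v+1}$ divided by its symmetry factor. One vertex, the root, is held at $z=0$ and is not integrated over.

The integrand is invariant under supertranslations. The change of variables that moves the root to another vertex has unit Berezinian, so the choice of root is immaterial. In particular we may integrate by parts at every vertex.

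Varying a coupling marks one vertex, which we take as the root. Varying the free Lagrangian marks a two-point vertex inserted in a line. The one graph that is not produced in this way is the loop containing only the marked vertex. It is supplied by $f$, since $f'(m)=\frac12\Delta(0)$. Hence
$$
\delta{\cal F}=\langle\delta{\cal L}\rangle . \tag{7}
$$
It follows that ${\cal F}$ does not depend on how ${\cal L}$ is split into free and interacting parts. It is also independent of the target coordinates, because a field redefinition changes ${\cal L}$ by a term proportional to the field equation, whose expectation value is proportional to $\delta^d(0)$.

Finally, replace $W$ by $sW$ at fixed bare metric. By (5) and (7),
$$
s\,\partial_s\,(M-{\cal F}_++{\cal F}_-)=0 .
$$
Since $s$ is the only scale, the $L$-loop terms of $M$ and ${\cal F}_\pm$ are homogeneous in $s$ of degree $1-2\epsilon L$. This degree is nonzero for small $\epsilon$, so there is no integration constant, and (1) holds at each order. This is the form taken here by the condition $M|_{m=0}=0$ of [1].

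## 3 Curvature and the anomaly in the central charge

From now on $g$ and $W$ are renormalized in the $\overline{\rm MS}$ scheme at scale $\mu$. We write
$$
h=\frac1{4\pi},\qquad \ell_a=h\ln\frac{\mu^2}{m_a^2},
$$
so that $\ell_a$ is the subtracted value of $\Delta_a(0)$. The factor $1/(d-1)$ in (6) multiplies the pole $h/\epsilon$ and leaves a finite term:
$$
f(m_a)=\tfrac12m_a\ell_a+h\,m_a . \tag{8}
$$
For the one-field models of [1], $W''=\mp m$ at the two ends. At $\mu=m$, eqs. (1) and (8) give $M^{(1)}=-m/2\pi$.

Dimensional analysis gives ${\cal F}(sW,s\mu)=s{\cal F}(W,\mu)$. By (7) this means ${\cal F}=\langle W\rangle+\mu\partial_\mu{\cal F}$. The explicit dependence on $\mu$ is cancelled by the running of the couplings, $\mu\,dW/d\mu=\beta_W$ and $\mu\,dg_{ij}/d\mu=\beta_{ij}$. Using (7) once more, we find to all orders
$$
{\cal F}=\Big\langle W-\beta_W-\frac i2\,\beta_{ij}D\Phi^i\bar D\Phi^j\Big\rangle . \tag{9}
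$$
The one-loop functions are $\beta_W=-h\nabla^2W$ and $\beta_{ij}=2hR_{ij}$ [14]. The first reproduces the anomaly of [3,4].

The second gives a fermion bilinear, known for symmetric Kähler targets from [15]. Its leading expectation value adds $h\sum_aR_{aa}m_a\ell_a$ to (9). It is therefore invisible at one loop but needed at two.

Moreover, $\beta_{ij}$ has a four-loop term proportional to $\zeta(3)$, which survives even on Ricci-flat targets [16]. Thus the one-loop anomaly is not the complete operator on a general target. It is simpler to compute ${\cal F}$ from (6), and we do so next.

## 4 Higher loops

### 4.1 Propagators and self-contractions

Every two-point kernel that we need has the form $(\alpha(p){\cal D}+\beta(p))\,\delta^2(\theta-\theta')$. In position space it equals $\alpha(X)+\beta(X)\,\delta^2(\theta-\theta')$, where $X$ is the supersymmetric interval. This gives three rules.

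* Kernels in series multiply as polynomials in ${\cal D}$, with ${\cal D}^2=-p^2$.
* Kernels in parallel multiply pointwise, with $(\delta^2)^2=0$.
* A closed ring has the value $[\![\alpha{\cal D}+\beta]\!]\equiv\int\frac{d^dp}{(2\pi)^d}\,\alpha(p)$.

Write $m_{ab}=m_a+m_b$, and similarly for more indices. The propagator and the bubble are
$$
G_a=\frac{m_a+{\cal D}}{p^2+m_a^2},\qquad B_{ab}=\Pi_{ab}(p)\,(m_{ab}+{\cal D}), \tag{10}
$$
where $\Pi_{ab}$ is the Fourier transform of $\Delta_a\Delta_b$. The field equation reads
$$
{\cal D}G_a=m_aG_a-\delta(z-z'). \tag{11}
$$
Together with (3), it gives the self-contractions $\langle\eta^a\eta^a\rangle=\Delta_a(0)$ and $\langle iD\eta^a\bar D\eta^a\rangle=-m_a\Delta_a(0)$.

We will use the convergent integrals
$$
S_{abc}=\int d^2x\,\Delta_a\Delta_b\Delta_c,\qquad I_{abcd}=\int d^2x\,\Delta_a\Delta_b\Delta_c\Delta_d ,
$$
and one divergent integral,
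$$
P_{ab,cd}=\int\frac{d^dp}{(2\pi)^d}\,p^2\,\Pi_{ab}\Pi_{cd}. \tag{12}
$$
The appendix shows that $P$ is a cubic polynomial in the $\Delta_a(0)$ plus a convergent integral.

All divergences below therefore occur in products of $\Delta_a(0)$ with coefficients independent of $d$. The minimal-subtraction $R$-operation is linear, factorizes on products and commutes with the momentum algebra [17]. So it acts by the replacement $\Delta_a(0)\to\ell_a$, which we make throughout. Counterterms that amount to a change of target coordinates do not affect ${\cal F}$.

We use normal coordinates $\xi$ at the classical vacuum. The Taylor coefficients $W_{ab\dots}$ are then symmetrized covariant derivatives, and
$$
g_{ij}=\delta_{ij}-\tfrac13R_{ikjl}\xi^k\xi^l-\tfrac16\nabla_pR_{ikjl}\xi^k\xi^l\xi^p+\Big(\tfrac2{45}R_{ikrl}R_{jprq}-\tfrac1{20}\nabla_p\nabla_qR_{ikjl}\Big)\xi^k\xi^l\xi^p\xi^q+\dots
$$

Through two loops there are three graphs: the figure-eight, the dumbbell and the sunset. In the figure-eight the metric contributes $\frac16\sum R_{abab}m_a\ell_a\ell_b$. In the sunset the three parallel lines give $m_{abc}S_{abc}$. In an orthonormal eigenbasis of the Hessian,
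$$
{\cal F}=W+\sum_am_a\Big(\frac{\ell_a}2+h\Big)+\frac18\sum_{a,b}A_{ab}\,\ell_a\ell_b-\frac1{12}\sum_{a,b,c}W_{abc}^2\,m_{abc}S_{abc}+\text{(3 loops)}, \tag{13}
$$
where
$$
A_{ab}=W_{aabb}+\frac23R_{abab}\,m_{ab}-\sum_c\frac{W_{aac}W_{bbc}}{m_c}.
$$
The integral $S_{abc}$ is given by dilogarithms in (A.1).

At three loops it is best to sum all self-contractions first, by self-consistent normal ordering [18]. Take the free Lagrangian $\frac12\eta(H-Z{\cal D})\eta$ around a point $\bar\xi$. Choose a frame with $Z_{ij}e^i_ae^j_b=\delta_{ab}$ and $H_{ij}e^i_ae^j_b=m_a\delta_{ab}$, and define
$$
C^{ij}=\sum_ae^i_ae^j_a\,\ell_a,\qquad E^{ij}=-\sum_ae^i_ae^j_a\,m_a\ell_a,
$$
$$
\hat g_{ij}=e^{\frac12C^{kl}\partial_k\partial_l}g_{ij},\qquad \hat W=e^{\frac12C^{kl}\partial_k\partial_l}\big(W+\tfrac12E^{ij}g_{ij}\big). \tag{14}
$$
By Wick's theorem, ${\cal L}$ equals the normal-ordered Lagrangian built from $\hat g$ and $\hat W$. We fix $\bar\xi$, $H$ and $Z$ by
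$$
\partial_i\hat W(\bar\xi)=0,\qquad \partial_i\partial_j\hat W(\bar\xi)=H_{ij},\qquad \hat g_{ij}(\bar\xi)=Z_{ij}. \tag{15}
$$
These are finitely many equations. Two iterations from the classical values suffice for three loops.

The constant and one-loop terms add up to
$$
{\cal F}_0=\hat W(\bar\xi)+\sum_af(m_a)=\big(e^{\frac12C^{kl}\partial_k\partial_l}W\big)(\bar\xi)+h\sum_am_a . \tag{16}
$$

The remaining graphs have no self-contractions and no vertices of valence below three. If such a graph has a cut vertex or a bridge, it contains two end blocks of at least two loops each, and so has at least four loops. Five graphs are left. These are the sunset, and the three-loop graphs with vertices $(4,4)$, $(4,3,3)$ and, in two topologies, $(3,3,3,3)$.

### 4.2 The three-loop graphs

#### The sunset

This graph is needed with its vertices and masses corrected to first order. By (3), the cubic kinetic term equals $-\frac12\hat\Gamma_{c,ab}\eta^a\eta^b{\cal D}\eta^c$ up to a total derivative. Here $\hat\Gamma$ is the Christoffel symbol of $\hat g$ at $\bar\xi$, which is of one-loop order.

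The $m_c$ in (11) converts $\hat W_{abc}$ into the covariant derivative
$$
V_{abc}=\hat\nabla_a\hat\nabla_b\hat\nabla_c\hat W(\bar\xi).
$$
The delta function in (11) contracts line $c$ and leaves $\ell_a\ell_b$. There are two vertices and three lines on which this can happen, so
$$
{\cal F}_3=-\frac1{12}\sum V_{abc}^2\,m_{abc}S_{abc}-\frac12\sum V_{abc}\hat\Gamma_{c,ab}\,\ell_a\ell_b . \tag{17}
$$
In the other four graphs, classical masses and vertices suffice.

#### The quartic vertex

Let $T_{ab,cd}=\frac12(R_{acbd}+R_{adbc})$. By (3) and $T_{ab,cd}\eta^a\eta^c\eta^d=0$, the quartic kinetic term is $-\frac1{12}T_{ab,cd}\,\eta^c\eta^d{\cal D}(\eta^a\eta^b)$.

Let ${\cal D}_s$, ${\cal D}_t$, ${\cal D}_u$ denote ${\cal D}$ acting on the products of legs $(ab)$, $(ac)$, $(ad)$. By partial integration, each may equally act on the complementary pair. With $T_s=T_{ab,cd}$, $T_t=T_{ac,bd}$ and $T_u=T_{ad,bc}$, the vertex is
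$$
\Gamma_4=W_{abcd}-\tfrac23\,(T_s{\cal D}_s+T_t{\cal D}_t+T_u{\cal D}_u). \tag{18}
$$

The Bianchi identity gives $T_s+T_t+T_u=0$ and $T_t-T_u=\frac32R_{abcd}$. Eq. (3) and partial integration give
$$
{\cal D}_s+{\cal D}_t+{\cal D}_u={\cal D}_\Sigma\equiv\sum_{\rm legs}{\cal D}_i .
$$
By (11), ${\cal D}_\Sigma$ equals $m_{abcd}$ minus the sum of the contractions of the four legs. We can thus also write
$$
\Gamma_4=W_{abcd}-T_s\big({\cal D}_s-\tfrac13{\cal D}_\Sigma\big)-\tfrac12R_{abcd}({\cal D}_t-{\cal D}_u). \tag{19}
$$

#### Two quartic vertices

Let $(X,Y)$ be the four-line graph with the operator $X$ at one vertex and $Y$ at the other. It is symmetric in $X$ and $Y$. Abbreviating $I=I_{abcd}$ and $P=P_{ab,cd}$, the ring rule gives
$$
(1,1)=m_{abcd}I,\qquad ({\cal D}_s,1)=m_{ab}m_{cd}I-P,\qquad ({\cal D}_s,{\cal D}_s)=-m_{abcd}P . \tag{20}
$$

When line $a$ is contracted, we let ${\cal D}_s$ act on the pair $(cd)$ and obtain $m_{cd}\ell_b\ell_c\ell_d$. The other lines are treated in the same way. Therefore
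$$
u_s\equiv({\cal D}_s,{\cal D}_\Sigma)-({\cal D}_s,{\cal D}_s)=m_{abcd}m_{ab}m_{cd}I-m_{cd}(\ell_a+\ell_b)\ell_c\ell_d-m_{ab}(\ell_c+\ell_d)\ell_a\ell_b . \tag{21}
$$

We also have $u_s=({\cal D}_s,{\cal D}_t)+({\cal D}_s,{\cal D}_u)$, and likewise for $u_t$ and $u_u$. These three equations determine the crossed terms:
$$
({\cal D}_s,{\cal D}_t)=\tfrac12(u_s+u_t-u_u).
$$
In the square of $T_s{\cal D}_s+T_t{\cal D}_t+T_u{\cal D}_u$, the coefficient of $u_s$ is then $T_sT_t+T_sT_u-T_tT_u=-T_s^2-T_tT_u$.

The three channels contribute equally after summing over indices. The graph $-\frac1{48}\sum(\Gamma_4,\Gamma_4)$ becomes
$$
{\cal F}_4=-\frac1{48}\sum_{abcd}\Big\{W_{abcd}^2\,m_{abcd}I-4W_{abcd}T_s\,(m_{ab}m_{cd}I-P)-\frac43\Big[m_{abcd}T_s^2P+(T_s^2+T_tT_u)\,u_s\Big]\Big\}. \tag{22}
$$

#### One quartic and two cubic vertices

Here the pairs $(ab)$ and $(cd)$ run to the two cubic vertices, which are joined by a line $e$. The weight is $+\frac18$. We use (19).

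The terms $W_{abcd}$ and ${\cal D}_s$ give rings directly. In ${\cal D}_\Sigma$, contracting line $a$ leaves $\ell_b$ times the sunset $(cde)$.

For the last term, (3) gives
$$
{\cal D}_t-{\cal D}_u=\frac i2\big[(D_a-D_b)(\bar D_c-\bar D_d)+(D_c-D_d)(\bar D_a-\bar D_b)\big], \tag{23}
$$
where $D_a$ acts on leg $a$. Since $G_a=\Delta_a(X)(1+m_a\delta^2)$, we have
$$
G_bDG_a-G_aDG_b=D\Lambda_{ab},\qquad \Lambda_{ab}=k(X)+(m_a-m_b)\Delta_a\Delta_b\,\delta^2 ,
$$
and the same with $\bar D$. The radial function $k$ is defined by $\partial_\mu k=\Delta_b\partial_\mu\Delta_a-\Delta_a\partial_\mu\Delta_b$.

Taking the divergence of this equation, and using $\Delta_b(0)-\Delta_a(0)=(m_a^2-m_b^2)\Pi_{ab}(0)$, we find
$$
\Lambda_{ab}=(m_a-m_b)\Big[\Pi_{ab}(p)+m_{ab}\,\frac{\Pi_{ab}(0)-\Pi_{ab}(p)}{p^2}\,{\cal D}\Big]. \tag{24}
$$
One partial integration turns (23) into $-\Lambda_{ab}{\cal D}\Lambda_{cd}$. Hence
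$$
\begin{aligned}
{\cal F}_5=\frac18\sum V_{abe}V_{cde}\Big\{&\big[\!\big[B_{ab}B_{cd}G_e\big(W_{abcd}+T_s(\tfrac13m_{abcd}-{\cal D})\big)\big]\!\big]\\
&-\tfrac23T_s(\ell_a+\ell_b)\,m_{cde}S_{cde}+\tfrac12R_{abcd}\,[\![\Lambda_{ab}{\cal D}\Lambda_{cd}G_e]\!]\Big\}.
\end{aligned} \tag{25}
$$
Each ring is a single integral over $p^2$ of one-loop functions. The integrands fall at least like $\ln^2p/p^4$, so the integrals converge.

#### Four cubic vertices

The ladder is a ring:
$$
{\cal F}_6=-\frac1{16}\sum V_{abe}V_{abf}V_{cde}V_{cdf}\,[\![B_{ab}G_eB_{cd}G_f]\!]. \tag{26}
$$

In the tetrahedron we set $\theta=\bar\theta=0$ at the root. Each line supplies a factor $1+m\delta^2$, and an exponential of terms of the types $p\,\theta\theta$ and $\bar p\,\bar\theta\bar\theta$. The six Grassmann integrals can be saturated in two ways.

* With three factors $\delta^2$. The result is 1 if the three lines form a spanning tree, and 0 otherwise.
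* With one factor $\delta^2$, on a line $l$, and two momenta. Identifying the $\theta$'s at the ends of $l$ leaves a ring with three sides. The ring carries the momentum of the opposite line $\bar l$, so ${\cal D}^3$ gives $-p_{\bar l}^2$.

Thus
$$
{\cal F}_6'=-\frac1{24}\sum V_{abc}V_{ade}V_{bdf}V_{cef}\int\prod_{j=1}^3\frac{d^2k_j}{(2\pi)^2}\;\frac{\sum_{\rm trees}\prod_{l\in{\rm tree}}m_l-\sum_lm_l\,p_{\bar l}^2}{\prod_l(p_l^2+m_l^2)} . \tag{27}
$$
This integral and all its subintegrals converge.

#### The sum

Collecting (16), (17), (22) and (25)–(27), the mass of any BPS soliton of the model (2) is
$$
\boxed{\,M=\big[{\cal F}_0+{\cal F}_3+{\cal F}_4+{\cal F}_5+{\cal F}_6+{\cal F}_6'\big]^+_-+\text{(4 loops)}.\,} \tag{28}
$$
It depends only on the derivatives of $W$ up to sixth order, and of the curvature up to second order, at the two vacua.

The formula is particularly short when $W_{abc}=0$ and all $m_a$ equal $m$. At $\mu=|m|$ all $\ell_a$ vanish. The appendix gives $I=7\zeta(3)h^3/m^2$ and $P=-\frac43m^2I$, and (21) gives $u_s=16m^3I$. Also
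$$
\sum W_{abcd}T_s=0,\qquad \sum T_s^2=-2\sum T_tT_u=\tfrac34\sum R_{abcd}^2 .
$$
For $n$ fields we obtain
$$
{\cal F}=W+\frac{n\,m}{4\pi}-\frac{7\zeta(3)}{12\,(4\pi)^3\,m}\sum_{abcd}\Big(W_{abcd}^2-\frac23\,m^2R_{abcd}^2\Big)+\text{(4 loops)}. \tag{29}
$$

## 5 The N=2 and sine-Gordon cases

The derivation used only $N=1$ supersymmetry. Known exact results therefore give independent tests of the curvature terms.

*Twisted masses.* For a Kähler target with $W$ a moment map, the perturbative central charge is one-loop exact [6]. On $CP^k$ with holomorphic sectional curvature $4K$, take the vacuum at which
$$
W=\tfrac12m\,\xi^2\big(1-\tfrac13K\xi^2+\dots\big).
$$
Then
$$
\sum W_{abcd}^2=\tfrac{64}3k(k+1)m^2K^2,\qquad \sum R_{abcd}^2=32\,k(k+1)K^2 .
$$
The three-loop term in (29) vanishes for every $k$, as it must.

*A holomorphic superpotential.* If $W$ is the real part of a holomorphic function on a Kähler target, there should be no corrections at all. Take a surface of curvature $K$, with $m_1=-m_2=\mu=1$ and $V_{111}=-V_{122}=\kappa$.

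The holomorphic coordinate is $w=(\xi_1+i\xi_2)(1+K\xi^2/12+\dots)$. Hence $\frac12{\rm Re}\,w^2$ produces $W_{1111}=-W_{2222}=2K$ and $W_{1122}=0$. Terms proportional to $K\kappa^2$ arise only from (25). There
$$
B_{11}=\Pi({\cal D}+2),\quad B_{22}=\Pi({\cal D}-2),\quad B_{12}=\Pi{\cal D},\quad \Lambda_{12}=2\Pi,
$$
and $T_{11,22}=K$, $T_{12,12}=-K/2$. The $W_{abcd}$, $T_s$ and $R_{abcd}$ terms give, in that order,
$$
\frac{K\kappa^2}8\int\frac{d^2p}{(2\pi)^2}\,\frac{\Pi^2}{p^2+1}\,\Big\{16+\big[2p^2-2(p^2+4)\big]-8\Big\}=0 . \tag{30}
$$
This cancellation tests the sign and the coefficient of the kernel (24).

*Sine-Gordon.* For $W=-(m/\beta^2)\cos\beta\phi$ and $b^2=\beta^2/4\pi$, eq. (29) gives
$$
M=\frac{2m}{\beta^2}\Big[1-b^2+\frac7{12}\zeta(3)\,b^6+O(b^8)\Big]. \tag{31}
$$
The exact relation conjectured by Baseilhac and Fateev [7], in the form of eq. (4.1) of [8], is
$$
\frac{\mu_0}8\,\frac{\Gamma(\frac12-\frac{b^2}2)}{\Gamma(\frac12+\frac{b^2}2)}=\Big[\frac{\pi b^2M}{4(1-b^2)}\Big]^{1-b^2}.
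$$
Here $\mu_0$ multiplies the conformally normalized perturbation. Converting to normal ordering at mass $m$ gives $\mu_0=m\,(2e^{-\gamma_E}/m)^{b^2}$. The logarithm of the ratio of Gamma functions is $b^2(\gamma_E+2\ln2)+\frac7{12}\zeta(3)b^6+\dots$, and solving for $M$ reproduces (31).

## 6 Solitons on the sphere

We now treat a family with unequal masses and only minimal supersymmetry. The target is $S^n$ with curvature $K$, described by a unit vector $N_A$, and
$$
W=\frac1{2K}\sum_{A=0}^na_AN_A^2,\qquad a_0<a_1<\dots<a_n .
$$
The vacua lie on the axes. At axis $A$ the masses are $a_B-a_A$ with $B\ne A$.

A quarter of a great circle joins axis $A$ to axis $A+1$. Only the mass along this circle changes sign between the two ends. The flow line is therefore transverse, the relative Morse index is one, and the soliton is BPS.

In normal coordinates,
$$
W={\rm const}+\tfrac12\sum_am_a\xi_a^2\,\big(1-\tfrac13K\xi^2+\tfrac2{45}K^2\xi^4+\dots\big).
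$$
There are no cubic vertices. In (13) we find $A_{ab}=-4Km_a\delta_{ab}$. At three loops only ${\cal F}_0$ and ${\cal F}_4$ contribute. Put
$$
\sigma=\sum_a\ell_a,\qquad s_k=\sum_am_a\ell_a^k .
$$

The three-loop part of ${\cal F}_0$ has two pieces. The sixth-order terms of ${\cal L}$, fully self-contracted, give $\frac19K^2(\sigma s_2+2s_3)$. The first-order solution of (15) is
$$
\delta Z_a=-\tfrac13K(\sigma-\ell_a),\qquad \delta H_a=-\tfrac13Km_a(\sigma+5\ell_a).
$$
Inserting it in $\sum_af(H_a/Z_a)$ and keeping the second order gives $-K^2\big[2hs_2+\frac13(\sigma s_2-s_3)\big]$.

In ${\cal F}_4$, four equal indices give $\Gamma_4=-4Km_a$. The indices $(a,a,b,b)$ with $a\neq b$ give $\Gamma_4=K(-{\cal D}_s+\frac13Y)$, where $Y={\cal D}_\Sigma-2m_{ab}$. The contractions used in (21) yield
$$
({\cal D}_s,Y)=(Y,Y)=-4\ell_a\ell_b(m_a\ell_a+m_b\ell_b).
$$
With $P_{ab}\equiv P_{aa,bb}$, we obtain
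$$
{\cal F}_4=K^2\Big[\frac14\sum_{a\ne b}m_aP_{ab}-\frac{28}3\zeta(3)h^3\sum_am_a-\frac5{18}(\sigma s_2-s_3)\Big].
$$

The total at axis $A$ is
$$
\begin{aligned}
{\cal F}={}&\frac{a_A}{2K}+\sum_am_a\Big(\frac{\ell_a}2+h\Big)-\frac K2\sum_am_a\ell_a^2\\
&+K^2\Big\{\frac14\sum_{a\ne b}m_a\big(P_{ab}-2\ell_a^2\ell_b\big)+\sum_am_a\Big(\frac{\ell_a^3}3-2h\ell_a^2-\frac{28}3\zeta(3)h^3\Big)\Big\}+O(K^3),
\end{aligned} \tag{32}
$$
with $P_{ab}$ given in closed form by (A.4). The soliton mass is the difference of (32) between adjacent axes.

We can test (32) with the renormalization group. Let a dot denote $2\pi\mu\,d/d\mu$. The one-loop functions of section 3 give $\dot K=-(n-1)K^2$ and $\dot m_a=2Km_a$. The explicit logarithms give $\dot\ell_a=1$ and $\dot P_{ab}=4\ell_a\ell_b$.

The last line of (32) then changes by
$$
K^2\sum_am_a\big[\tfrac12(3-n)\ell_a^2-4h\ell_a\big].
$$
The running of $K$ and $m_a$ in the two-loop term gives exactly the opposite. For $n=1$ the model is sine-Gordon with $\beta^2=4K$, and (32) agrees with (31).

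As an example, take $S^2$ with $(a_0,a_1,a_2)=(0,m,2m)$ and $\mu=m$. At axis 1 the masses are $\pm m$, and all corrections in (32) cancel. The soliton between axes 0 and 1 has
$$
M=m\Big[\frac1{2K}-\frac{3-2\ln2}{4\pi}+\frac{4\ln^22}{(4\pi)^2}\,K+\frac{c}{(4\pi)^3}\,K^2+O(K^3)\Big], \tag{33}
$$
where
$$
c=32\,\zeta(3)+3\,{\rm Li}_3(\tfrac14)+6\ln2\;{\rm Li}_2(\tfrac14)+\ln^22\,\Big(16+\tfrac43\ln2+6\ln\tfrac43\Big)\approx49.3 .
$$

## 7 Conclusions

The one-loop value $-m/2\pi$ of [1] is the first correction in a formula, (28), that holds through three loops for BPS solitons in any Riemannian target. No mode sum in the soliton background is needed. Differentiating with respect to the scale of $W$ leaves only vacuum expectation values, and homogeneity fixes the integration constant at each order.

The ingredients specific to several fields and to curvature are the tensor $A_{ab}$ at two loops, and the four-line graph (22) and the kernel (24) at three loops. The anomaly (9) involves the full renormalization group functions of the model. We did not need its higher-order terms, because the vacuum graphs include them automatically.

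The result is perturbative and rests on the two inputs stated in section 2. It does not cover massless vacua, torsion, or solitons in long multiplets, whose mass exceeds the central charge [4]. For generic masses and cubic couplings, the three-loop term is given by convergent integrals which we have not expressed in known functions. In the cases (29) and (32) it is fully explicit.

## Appendix

In two dimensions $\Delta_a(x)=K_0(|m_a|r)/2\pi$, where $K_0$ is the Bessel function.

If $|m_a|,|m_b|,|m_c|$ are the sides of a triangle with area ${\cal A}$ and angles $\alpha_i$, the known sunset integral [19] is
$$
S_{abc}=\frac1{32\pi^2{\cal A}}\sum_{i=1}^3{\rm Cl}_2(2\alpha_i),\qquad {\rm Cl}_2(\alpha)=\sum_{j\ge1}\frac{\sin j\alpha}{j^2}. \tag{A.1}
$$
Other masses follow by analytic continuation. The moment $\int_0^\infty rK_0^4\,dr=\frac78\zeta(3)$ [20] gives $I_{aaaa}=7\zeta(3)h^3/m_a^2$.

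**The subtraction of $P$.** In position space,
$$
P_{ab,cd}=\int d^dx\;\partial_\mu(\Delta_a\Delta_b)\,\partial_\mu(\Delta_c\Delta_d).
$$
Near $x=0$ we have $\Delta_i(x)=\Delta_a(x)+\delta_i+O(r^2\ln r)$, where $\delta_i=\Delta_i(0)-\Delta_a(0)$ is finite. Replacing each $\Delta_i(x)$ by $\Delta_a(x)+\delta_i$ therefore changes $P$ by a convergent integral.

After this replacement the integrand is $(\partial\Delta_a)^2q'(\Delta_a)$, where $q$ is the cubic polynomial with
$$
q'(y)=(2y+\delta_b)(2y+\delta_c+\delta_d),\qquad q(0)=0 .
$$
Partial integration gives
$$
\int d^dx\,(\partial\Delta_a)^2q'(\Delta_a)=q\big(\Delta_a(0)\big)-m_a^2\int d^dx\,\Delta_a\,q(\Delta_a). \tag{A.2}
$$
The last integral converges in $d=2$. Minimal subtraction replaces $q(\Delta_a(0))$ by $q(\ell_a)$. For equal masses,
$$
P_{aa}=\tfrac43\big(\ell_a^3-7\zeta(3)h^3\big). \tag{A.3}
$$

The same steps can be done in $d=2$ with a cutoff $r>r_0$. Then $\Delta_a(r_0)\to\ell_a+t$, with $t=-2h\ln(\mu r_0e^{\gamma_E}/2)$. So the subtracted $P$ is the constant term of a polynomial in $t$.

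**The function $P_{ab}=P_{aa,bb}$.** Let $x=|m_b/m_a|\le1$. The Mellin transform of $K_0^2$ is
$$
{\cal M}(s)=2^{s-3}\,\frac{\Gamma(s/2)^4}{\Gamma(s)} .
$$
With a regulating factor $(|m_a|r)^\delta$, Parseval's formula gives
$$
8h^3\int\frac{ds}{2\pi i}\,x^{-s}\,s(\delta-s)\,{\cal M}(s)\,{\cal M}(\delta-s),\qquad 0<{\rm Re}\,s<\delta .
$$

We close the contour to the left. At the poles $s=-2j$ with $j\geq1$ we may set $\delta=0$. The kernel is then
$$
\frac{\pi^3\cos(\pi s/2)}{2s\sin^3(\pi s/2)}=\frac4{s(s+2j)^3}+\text{regular}.
$$
These residues sum to $h^3F(x)$, where
$$
F(x)=-4\,{\rm Li}_3(x^2)+8\ln x\;{\rm Li}_2(x^2)+8\ln^2x\,\ln(1-x^2).
$$

The double pole at $s=0$ contains all the divergences. It corresponds to replacing $\Delta_b$ by its short-distance form, and it is linear in $\ell_b$. With the cutoff $r_0$, the coefficient of $\ell_b$ is $2\Delta_a(r_0)^2$, whose constant term is $2\ell_a^2$.

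The part independent of $m_b$ is fixed at $x=1$ by (A.3) and $F(1)=-4\zeta(3)$. Therefore, for $|m_a|\geq|m_b|$,
$$
P_{ab}=P_{ba}=2\ell_a^2\ell_b-\frac23\ell_a^3+h^3\Big[F(x)-\frac{16}3\zeta(3)\Big]. \tag{A.4}
$$
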